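\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{EXACT SOURCES FOR ELECTROWEAK BARYOGENESIS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I compute the CP-violating sources for electroweak baryogenesis without a
gradient expansion, for fermions to which a thermal bath gives a constant
width. For a flavour-blind width and to first order in the wall velocity, the
Boltzmann equation of the classical force mechanism (CFM) turns out to be exact
for any mass matrix, mass splitting and wall thickness, once the group velocity
is replaced by a matrix obtained from a Riccati equation. For charginos I find
both higgsino sources in closed form to second order in the Higgs fields, at
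any wall thickness and velocity. The known CFM source for $H_1+H_2$ is the
gradient correction to a source of the spontaneous type. For slow walls the
integral of the full source obeys a sum rule: it is independent of the shape and
thickness of the wall, and finite at degeneracy. The source for $H_1-H_2$
vanishes at this order both for constant $\tan\beta$ and for a thin wall, but it
reappears at fourth order even when $\tan\beta$ is constant.
\end{abstract}

\section{Introduction}

A bubble wall moving through the electroweak plasma produces CP-odd charges,
which spread into the symmetric phase and are converted there to baryons
\cite{review}. The spreading is usually described by equations of the form
\begin{equation}
 \partial_t n_i-D_i n_i''+\sum_j\Gamma_{ij}n_j=S_i ,
\label{diff}
\end{equation}
where a prime is a derivative along the wall normal $z$. Opinions still differ
on the right hand side. The standard test case is the chargino mass term
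$\bar\psi_RM\psi_L$, with $\psi_R=(\tilde w,\tilde h_2)_R$,
$\psi_L=(\tilde w,\tilde h_1)_L$ and
\begin{equation}
 M=\begin{pmatrix} m_2&u_2\\ u_1&\mu\end{pmatrix},\qquad u_i=gH_i\ \ \text{real}.
\label{mass}
\end{equation}
Put $J=\Im(m_2\mu)$ and $w_\pm=u_1u_2'\pm u_2u_1'$, and let
$\Lambda=m_+^2-m_-^2$ be the splitting of the squared masses. Using the CFM
\cite{JPT,CJK}, Kainulainen \cite{K} obtained
\begin{equation}
 S_{H_1+H_2}\propto v_wD_h\,(Jw_+/\Lambda)'',\qquad S_{H_1-H_2}=0 ,
\label{old}
\end{equation}
where $v_w$ is the wall velocity, and suggested that $H_1+H_2$ dominates for
thin walls too.

The derivation of (\ref{old}) needs a wall that is thick compared with the de
Broglie wavelength, the flavour oscillation length and the mean free path. Later
work derived the force from the Kadanoff--Baym equations \cite{KPSW} and added
thermal self-energies \cite{K21,EMT}, but kept the gradient expansion and the
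restriction to flavour-diagonal states. Flavour mixing gives further, resonant
sources, which have been computed to low order in gradients
\cite{Carena,KPS,KPSS,CLT}. Their size relative to the force was posed as an open
problem in ref.~\cite{CLT}. A third approach expands in Higgs insertions
\cite{HN,VIA}, and its source has been argued to be ill defined \cite{K21} or to
cancel \cite{PVW}. Most recently Ning \cite{Ning} resummed the mass at finite
width, to second order in gradients and for walls thicker than the damping
length. Exact solutions are known for special profiles without collisions
\cite{PSW}.

Here I keep the collisions and dispense with the gradient expansion. The plasma
is modelled by constant thermal widths, as in refs.~\cite{PVW,Ning} but without
thermal masses, and ``exact'' will always mean exact in this model. Two tools are
borrowed: the separation of a Keldysh function into regular and anomalous parts
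\cite{RS}, and the use of Riccati amplitudes and one-way distribution functions
in superconductors \cite{SM,Eschrig}. The main new results are the exact
classical force equation (\ref{BE}) with its source (\ref{Sexact}), the chargino
sources (\ref{Splus}) and (\ref{Sminus}), and the sum rule (\ref{sum}).

\section{Exact Boltzmann equation}

Take $N$ Dirac fermions with an arbitrary mass matrix $M(z-v_wt)$ in the plasma
frame, the symmetric phase lying at large positive $z$. I assume that $M$ is
continuously differentiable and constant outside a finite interval. On
$(\psi_R,\psi_L)$ the Hamiltonian is
\begin{equation}
 H=\begin{pmatrix}\boldsymbol\sigma\cdot\mathbf p&0\\
     0&-\boldsymbol\sigma\cdot\mathbf p\end{pmatrix}+\cM
   \equiv\alpha p_z+B,\qquad
 \cM=\begin{pmatrix}0&M\\M^\dagger&0\end{pmatrix}.
\end{equation}
Here $\alpha={\rm diag}(\sigma_3,-\sigma_3)$, and $B$ contains the masses and the
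transverse momentum $\mathbf p_\perp$. Note that $\alpha^2=1$ and
$\{\alpha,B\}=0$.

The bath supplies a flavour-diagonal width $\gamma\equiv\Gamma/2>0$, so the
retarded propagator is $G=(i\partial_t-H+i\gamma)^{-1}$. Let $f=f(i\partial_t)$
be the Fermi function. After initial transients have decayed, the Kadanoff--Baym
equation for $\rho(x,y)=\langle\psi^\dagger(y)\psi(x)\rangle$ is solved by
$\rho=G\,\Gamma f\,G^\dagger$. Since
$G^{-1}f-f(G^\dagger)^{-1}=[f,\cM]+i\Gamma f$, this equals
\begin{equation}
 \rho=i(Gf-fG^\dagger)+\delta\rho,\qquad \delta\rho=i\,G\,[f,\cM]\,G^\dagger .
\label{split}
\end{equation}
Subtracting $\rho(G^\dagger)^{-1}=G\Gamma f$ from
$G^{-1}\rho=\Gamma fG^\dagger$ gives
\begin{equation}
 \partial_t\rho+i[H,\rho]=-\{\gamma,\rho\}+i(Gf\Gamma-\Gamma fG^\dagger).
\label{kin}
\end{equation}
For a charge $Q$ that is diagonal in flavour and chirality, the trace of
(\ref{kin}) at coinciding points is
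\begin{equation}
 \partial_\mu j_Q^\mu=i\tr[\cM,Q]\rho-S_Q,\qquad
 S_Q(x)=\tr Q\,\Gamma\,\delta\rho(x,x).
\label{SQ}
\end{equation}

Thus $S_Q$ is the rate at which the charge is handed to a plasma with zero
chemical potentials, and it is the quantity needed in (\ref{diff}). Indeed,
collisions are made to conserve charge by giving the bath local chemical
potentials, chosen so that it returns what it receives, apart from inelastic
reactions \cite{probe}. The response to these potentials is CP-even and produces
the left side of (\ref{diff}). In the kinetic limit it is $\Gamma d/(\Gamma+d)$
with $d=\partial_t+v_z\partial_z$, which at long wavelengths averages to
$\partial_t-D\partial_z^2$ with $D=\langle v_z^2\rangle/\Gamma$.

The cancellation found in refs.~\cite{PVW,Ning} takes place between the two terms
on the right of the continuity equation (\ref{SQ}). It means that at low order in
gradients the plasma receives whatever the wall produces. It does not require
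$S_Q$ to vanish.

For the rest of this section I take $\Gamma$ to be flavour blind and work to
first order in $v_w$. Then $[f,\cM]=-iv_wf'B'$ with $f'\equiv df/d\omega$, and at
fixed $\omega$ and $\mathbf p_\perp$
\begin{equation}
 \delta\rho(z,z)=v_wf'\int dy\;G(z,y)\,B'(y)\,G^\dagger(y,z),
\label{drho}
\end{equation}
with the propagators of the static wall.

\subsection{Group velocity}

The place of the WKB states is taken by the solutions of
$(\omega-i\gamma-H)\phi=0$, that is, of
$\alpha\phi'=[i(\omega-B)+\gamma]\phi$. Direct differentiation, using
$\{\alpha,\omega-B\}=2\omega\alpha$, gives the balance equations for number and
momentum,
\begin{align}
 (\phi^\dagger\alpha\phi)'&=\Gamma\,\phi^\dagger\phi ,\label{bal1}\\
 (\phi^\dagger(\omega-B)\phi)'&=\Gamma\omega\,\phi^\dagger\alpha\phi
     -\phi^\dagger B'\phi .\label{bal2}
\end{align}
Outside the wall the solutions are plane waves. For each eigenvalue $\epsilon^2$
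of $B^2$ the wave numbers are $\pm[(\omega-i\gamma)^2-\epsilon^2]^{1/2}$, with
equal multiplicities, and they are never real. Hence for each $\sigma=\pm$ there
are $2N$ independent solutions that decay as $z\to-\sigma\infty$, a direction I
call upstream. Collect them in a $4N\times2N$ matrix $\phi_\sigma$.

Integrating (\ref{bal1}) from upstream shows that
$\sigma\phi_\sigma^\dagger\alpha\phi_\sigma$ is positive definite. So the two
sets move right and left respectively, and together they form a basis. They can
be normalised to unit flux at each point:
\begin{equation}
 \phi_\sigma=\chi_\sigma(z)\,c_\sigma(z),\qquad
 \chi_\sigma^\dagger\alpha\chi_\sigma=\sigma ,
\end{equation}
with $c_\sigma$ invertible. I define the group velocity as flux over density,
\begin{equation}
 \hat v_\sigma=\sigma(\chi_\sigma^\dagger\chi_\sigma)^{-1},\qquad
 \|\hat v_\sigma\|\le1 .
\label{vdef}
\end{equation}
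Eq.~(\ref{bal1}) fixes the hermitian part of $c'c^{-1}$. Dropping the label
$\sigma$, one has
\begin{equation}
 c'=\big(iA+\tfrac12\Gamma\hat v^{-1}\big)c,\qquad A=A^\dagger .
\label{ceq}
\end{equation}
The matrix $A$ is the canonical momentum. A unitary change of frame
$\chi\to\chi U(z)$ sends $A\to U^\dagger AU+iU^\dagger U'$ and
$\hat v\to U^\dagger\hat vU$, and the derivative
\begin{equation}
 \nabla X\equiv X'-i[A,X]
\end{equation}
is covariant. This extends the gauge independence shown in ref.~\cite{K} to all
orders and to flavour rotations.

To compute $\hat v$, choose $\mathbf p_\perp$ along the $x$ axis and order the
components as $(R_\uparrow,L_\downarrow;L_\uparrow,R_\downarrow)$. Then
$\alpha={\rm diag}(1,-1)$, and $B$ is block off-diagonal with upper block
\begin{equation}
 \Delta=\begin{pmatrix}M&p_\perp\\-p_\perp&M^\dagger\end{pmatrix}.
\end{equation}
Because its flux is positive, the lower half of $\phi_+$ is $r(z)$ times its
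upper half, with $\|r\|<1$. Substitution in the Dirac equation gives
\begin{equation}
 ir'=2(\omega-i\gamma)r-\Delta^\dagger-r\Delta r,\qquad
 \hat v_+=\frac{1-r^\dagger r}{1+r^\dagger r},
\label{ricc}
\end{equation}
in the frame $\chi_+=\binom1r(1-r^\dagger r)^{-1/2}$. One starts upstream from
the constant solution with $\|r\|<1$. The solution is regular everywhere,
including at classical turning points. Left movers follow from $z\to-z$ and
$\Delta\leftrightarrow\Delta^\dagger$.

\subsection{Physical force}

As a function of $y$, the propagator $G^\dagger(y,z)$ solves the same equation as
$\phi$, decays in both directions, and jumps by $-i\alpha$ at $y=z$. Therefore
\begin{equation}
 G^\dagger(y,z)=i\,\phi_\sigma(y)\,c_\sigma^{-1}(z)\,C_\sigma^\dagger(z)
 \qquad\text{for }\sigma(z-y)>0,
\end{equation}
where the $C_\sigma$ are the unique solution of the algebraic equation
\begin{equation}
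 \chi_+C_+^\dagger-\chi_-C_-^\dagger=\alpha .
\end{equation}
If reflection and damping are negligible, then $\chi_+^\dagger\alpha\chi_-=0$ and
$C_\sigma=\chi_\sigma$. Eq.~(\ref{drho}) becomes
\begin{equation}
 \delta\rho=v_wf'\sum_\sigma C_\sigma I_\sigma C_\sigma^\dagger,\qquad
 c^\dagger Ic=\int_{\sigma(z-y)>0}dy\;\phi^\dagger B'\phi .
\label{Idef}
\end{equation}

By (\ref{ceq}), any matrix $X(z)$ satisfies $(c^\dagger Xc)'=c^\dagger(\cL X)c$,
with $\cL X\equiv\nabla X+\frac12\Gamma\{\hat v^{-1},X\}$. Introduce the kinetic
momentum and the momentum carried per unit flux,
\begin{equation}
 \hat p=\omega\hat v,\qquad \hat\pi=\sigma\chi^\dagger(\omega-B)\chi .
\end{equation}
Then (\ref{Idef}), (\ref{bal2}) and the definition of $\cL$ give, in this order,
\begin{equation}
 \cL I=\sigma\chi^\dagger B'\chi,\qquad
 \cL\hat\pi=\Gamma\omega-\sigma\chi^\dagger B'\chi,\qquad
 \cL\hat p=\Gamma\omega+\nabla\hat p .
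\end{equation}
Add the first two and subtract the third. The matrix
$\delta f\equiv v_wf'(I+\hat\pi-\hat p)$ is found to obey
\begin{equation}
 \boxed{\;\nabla\delta f+\tfrac12\Gamma\{\hat v^{-1},\delta f\}
   =-v_wf'\,\nabla\hat p\;}
\label{BE}
\end{equation}
It is the only solution that stays bounded upstream, because the homogeneous
solutions $(c^\dagger)^{-1}Kc^{-1}$, with $K$ constant, diverge there. With
$\hat Q_\sigma=C_\sigma^\dagger QC_\sigma$, the source is
\begin{equation}
 S_Q(z)=\Gamma\int\frac{d\omega\,d^2p_\perp}{(2\pi)^3}\sum_\sigma
  \tr\hat Q_\sigma\big[\delta f_\sigma+v_wf'(\hat p_\sigma-\hat\pi_\sigma)\big].
\label{Sexact}
\end{equation}

When the matrices commute, (\ref{BE}) reads
$(v\partial_z+\Gamma)\delta f=-v_wf'F$ with $F=\omega vv'=\omega\dot v$. This is
the Boltzmann equation of the CFM. Its form therefore receives no corrections at
any order in gradients or in $\Gamma$. Flavour oscillations are contained in the
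commutator in $\nabla$, and the same term $\nabla\hat p$ supplies both the
classical force and the mixing source.

\subsection{Semiclassical limit}

Let $p_\perp=0$, $\gamma\to0$ and $\sigma=+$, and take $\omega$ above the masses.
For spin up $\Delta=M=U_RmU_L^\dagger$, with $m$ positive and diagonal. Write
$r=U_L\bar rU_R^\dagger$. At zeroth order $\bar r$ is diagonal, with entries
$m_i/(\omega+p_i)$, where $p_i^2=\omega^2-m_i^2$. At first order the diagonal part
of (\ref{ricc}) is
\begin{equation}
 i\bar r_{ii}'=(2\omega-\theta_i')\bar r_{ii}-m_i(1+\bar r_{ii}^2),\qquad
 m_i^2\theta_i'\equiv\Im(U_R^\dagger M'M^\dagger U_R)_{ii}.
\label{rdiag}
\end{equation}
The left side gives an imaginary correction, which leaves $|\bar r_{ii}|$
unchanged at this order. Spin down has the opposite sign of $\theta_i'$. For spin
$s$ one thus finds $\hat v_{ii}^2=1-m_i^2/(\omega-s\theta_i'/2)^2$, and
\begin{equation}
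 \hat v_{ii}=\frac{p_i}{\omega}\Big(1-\frac{s\,m_i^2\theta_i'}{2p_i^2\omega}\Big),
 \qquad
 F_i=-\frac{(m_i^2)'}{2\omega}-\frac{s(m_i^2\theta_i')'}{2\omega^2}.
\label{WKB}
\end{equation}
These are the velocity and force of ref.~\cite{K}, whose single-flavour mass is
my $M^*$.

The last term of (\ref{Sexact}) is absent from the CFM. The expression
$\hat\pi_{ii}=[\omega(1+|\bar r_{ii}|^2)-2m_i\Re\bar r_{ii}]/(1-|\bar r_{ii}|^2)$
is stationary at the zeroth order solution, so $\hat\pi_{ii}=p_i$ and
\begin{equation}
 (\hat p-\hat\pi)_{ii}=-\frac{s\,m_i^2\theta_i'}{2p_i\omega}.
\label{local}
\end{equation}
For left movers the sign is reversed. For one flavour this term therefore cancels
in the number density at fixed spin, but adds up in the chiral density, where
$\hat Q_\sigma=\pm s\sigma$. It is proportional to $\Gamma m^2\dot\theta$, a
chirality flip rate times $\dot\theta$, and is the source of spontaneous
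baryogenesis \cite{CKN,JPT}. Eq.~(\ref{Sexact}) fixes its normalisation relative
to the force.

\section{Baryogenesis from chargino transport}

Let $S_L$ and $S_R$ be the sources for the numbers of $\tilde h_{1L}$ and
$\tilde h_{2R}$. The latter field carries negative $H_2$ number, so
$S_{H_1\pm H_2}=S_L\mp S_R$. Define $Y=MM^\dagger$ and
$Z=M'M^\dagger-MM'^\dagger$. From (\ref{mass}) one has $Y_{11}=|m_2|^2+u_2^2$,
$Y_{12}=m_2u_1+\mu^*u_2$, $Z_{21}=m_2^*u_1'-\mu u_2'$ and $Z_{11}=Z_{22}=0$.
Hence
\begin{equation}
 \Im(Y_{12}Y_{21}')=Jw_-,\qquad \Im(Y_{12}Z_{21})=-Jw_+ .
\label{inv}
\end{equation}
The projectors on the mass eigenstates are $P_\pm=\pm(Y-m_\mp^2)/\Lambda$. So
(\ref{rdiag}) gives $m_\pm^2\theta_\pm'=\tr(P_\pm Z)/2i=\mp Jw_+/\Lambda$, and
(\ref{WKB}) reproduces the force behind (\ref{old}) to all orders in the Higgs
fields. I now go beyond it in two limits where the result can be written in
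closed form.

\subsection{Walls of arbitrary thickness}

Expand (\ref{split}) to second order in $u_i$. The velocity $v_w$ may now be
arbitrary, and the higgsino and wino widths $\gamma_h$ and $\gamma_w$ may differ.
The series in $u_i$ certainly converges when $|u_i|$ is below both widths. Away
from degeneracy its parameter is the mixing angle. With $m_h=\mu$ and $m_w=m_2$,
the unmixed propagators are
\begin{equation}
 G_a=\frac1{\cD_a}\begin{pmatrix}\Omega+\boldsymbol\sigma\cdot\mathbf p&m_a\\
   m_a^*&\Omega-\boldsymbol\sigma\cdot\mathbf p\end{pmatrix},\qquad
 \cD_a=\Omega^2-\mathbf p^2-|m_a|^2,
\end{equation}
where $\Omega=\omega+i\gamma_a$. The higgsino block of $\delta\rho$ is
\begin{equation}
 i\int G_h(p_1)V(q_1)\big[(f_2-f_3)G_w(p_2)+(f_1-f_2)G_w^\dagger(p_2)\big]
   V^T(q_2)G_h^\dagger(p_3).
\label{second}
\end{equation}
Here $V(q)$ is the Fourier transform of
$\big(\begin{smallmatrix}0&u_1\\u_2&0\end{smallmatrix}\big)$ and
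$f_j=f(\omega_j)$. The four-momenta are $p_1=p_2+q_1n$ and $p_3=p_2-q_2n$, with
$n=(v_w,0,0,1)$, and
\begin{equation}
 \int\equiv\int\frac{dq_1dq_2}{(2\pi)^2}\,e^{ik(z-v_wt)}
   \int\frac{d^4p_2}{(2\pi)^4},\qquad k=q_1+q_2 .
\end{equation}

Only the mass term of the wino propagator brings in the phase of $m_2\mu$. Put
$a=u_1(q_1)u_2(q_2)$, $b=u_2(q_1)u_1(q_2)$, $\Omega_1=\omega_1+i\gamma_h$ and
$\Omega_3=\omega_3-i\gamma_h$. This term contributes to the spin trace of the
numerator as
\begin{equation}
 RR:\ \ 2\big[(m_2\mu)^*\Omega_1a+m_2\mu\,\Omega_3b\big],\qquad
 LL:\ \ 2\big[(m_2\mu)^*\Omega_3a+m_2\mu\,\Omega_1b\big].
\label{traces}
\end{equation}
Now change variables by $(p_1,p_2,p_3)\to(-p_3,-p_2,-p_1)$. This exchanges $a$
with $b$ and $\Omega_1$ with $-\Omega_3$. Since $f(-\omega)=1-f(\omega)$, it also
exchanges the two terms of
\begin{equation}
 W=\frac{f_2-f_3}{\cD_w(p_2)}+\frac{f_1-f_2}{\cD_w^*(p_2)} .
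\end{equation}
The part of (\ref{traces}) containing $\Re(m_2\mu)$ is odd and drops out. So does
the kinetic part of the wino numerator, whose trace is odd in the momenta and
complex frequencies. (The triple product of the $\mathbf p_j$ vanishes, because
they are coplanar.) With $U_\pm=a\pm b$, what remains is
\begin{align}
 S_{H_1+H_2}&=-4\gamma_hJ\int U_+\,
   \frac{(v_wk+2i\gamma_h)\,W}{\cD_h(p_1)\cD_h^*(p_3)},\label{Splus}\\
 S_{H_1-H_2}&=\phantom{-}4\gamma_hJ\int U_-\,
   \frac{(\omega_1+\omega_3)\,W}{\cD_h(p_1)\cD_h^*(p_3)}.\label{Sminus}
\end{align}
The Fermi functions cut off the frequency integral, and the integrands fall as
$|\mathbf p|^{-6}$, so no subtraction is needed. There is no singularity at
$|m_2|=|\mu|$. If $\tan\beta=u_2/u_1$ is constant then $U_-=0$, and $H_1-H_2$ is
not sourced at this order for any thickness or velocity.

To first order in $v_w$ one has $W=v_wf'(q_2/\cD_w+q_1/\cD_w^*)$. The Fourier
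transform of $1/\cD_a$ in $p_z$ is $g_a(x)=e^{i\kappa_a|x|}/2i\kappa_a$, where
$\kappa_a^2=(\omega+i\gamma_a)^2-p_\perp^2-|m_a|^2$ and $\Im\kappa_a>0$. Writing
$U_\pm(x,y)=u_1(x)u_2(y)\pm u_2(x)u_1(y)$, I obtain
\begin{align}
 S_{H_1+H_2}&=-16\gamma_h^2Jv_w\int\frac{d\omega\,d^2p_\perp}{(2\pi)^3}\,
   f'\Re T_+ ,\nonumber\\
 S_{H_1-H_2}&=\phantom{-}16\gamma_hJv_w\int\frac{d\omega\,d^2p_\perp}{(2\pi)^3}\,
   \omega f'\Im T_- ,\label{pos}\\
 T_\pm(z)&=\int dx\,dy\;g_h(z-x)\,g_w(x-y)\,g_h^*(y-z)\,\partial_yU_\pm(x,y).
 \nonumber
\end{align}

To make contact with (\ref{old}), let $E^2=\mathbf p^2+|\mu|^2$ and
$\Lambda_0=|\mu|^2-|m_2|^2$. Take the widths and the gradients to be small
compared with both $E$ and $|\Lambda_0|/E$, but leave their ratio free. Then
$\cD_w\to\Lambda_0$ at the higgsino poles. With $v_z=p_z/E$ and
$\Gamma=2\gamma_h$, the poles near $\omega=\pm E$ give
\begin{equation}
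 \int\frac{d\omega}{2\pi}\frac{f'}{\cD_h(p_1)\cD_h^*(p_3)}\simeq
 \frac{f'(E)}{4E^2}\sum_\pm\frac1{\Gamma\pm ikv_z}.
\end{equation}
In terms of $m^2\theta'=-Jw_+/\Lambda_0$ and $\ell=|v_z|/\Gamma$, the source
(\ref{Splus}) becomes
\begin{equation}
 S_{H_1+H_2}\simeq2v_w\Gamma\int\frac{d^3p}{(2\pi)^3}\frac{f'(E)}{E^2}
 \Big[1+\frac{\ell^2\partial_z^2}{1-\ell^2\partial_z^2}\Big]m^2\theta' .
\label{two}
\end{equation}

The second term is the CFM. To check this, solve
$(v_z\partial_z+\Gamma)\delta f=-v_wf'F$ with the CP-odd force in (\ref{WKB}) at
$\omega=E$. The part of the solution odd in $v_z$ is
$v_wf'v_zF'/(\Gamma^2-v_z^2\partial_z^2)$. Multiplying by $\Gamma$ and by the
chiral charge $-sv_z$, and summing over the four particle and antiparticle
states, gives precisely that term. For walls thicker than $\ell$ it has the form
$v_wD_h(m^2\theta')''$ of (\ref{old}). Ref.~\cite{K} counts helicity rather than
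chirality, which changes the thermal average.

The first term is the spontaneous source. Its coefficient agrees with the one
that follows independently from (\ref{local}) for a single flavour in one
dimension. It is of first order in the width, and so lies beyond a calculation at
zeroth order in the bath coupling \cite{Ning}. The two terms combine into
$(1-\ell^2\partial_z^2)^{-1}m^2\theta'$: the full source is the spontaneous one
averaged over a free path, and the CFM source is its gradient correction.

\subsection{Sum rule}

Integrate (\ref{pos}) over $z$. The function $\int dz\,g_h(z-x)g_h^*(y-z)$ is the
Fourier transform of $|\cD_h|^{-2}$ and is even in $x-y$, as is $g_w$. Call their
product $K(x-y)$. Since $U_+$ is symmetric,
\begin{equation}
 \int dz\,T_+=\frac12\int dx\,dy\;K(x-y)(\partial_x+\partial_y)U_+
  =\big[u_1u_2\big]_{-\infty}^{+\infty}\int d\xi\,K(\xi).
\label{even}
\end{equation}
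The last step is an integration over $x+y$ at fixed $x-y$. Denoting broken phase
values by the index $b$, I find at order $v_wu^2$
\begin{equation}
 \boxed{\;\int dz\,S_{H_1+H_2}=16\gamma_h^2Jv_w\,u_{1b}u_{2b}
   \int\frac{d^4p}{(2\pi)^4}\frac{f'}{|\cD_h|^2}\Re\frac1{\cD_w}\;}
\label{sum}
\end{equation}
All dependence on the profiles has disappeared. A step and an adiabatic wall
inject the same charge, whether or not $\tan\beta$ varies. For narrow widths the
residues at $\omega=\pm E+i\gamma_h$ give
\begin{equation}
 \int dz\,S_{H_1+H_2}\simeq4\gamma_hJv_w\,u_{1b}u_{2b}
 \int\frac{d^3p}{(2\pi)^3}\frac{f'(E)}{E^2}\,
 \frac{\Lambda_0}{\Lambda_0^2+4E^2(\gamma_h+\gamma_w)^2}.
\end{equation}
The pole $1/\Lambda_0$ is replaced by a function that is bounded by
$1/[4E(\gamma_h+\gamma_w)]$ and changes sign at degeneracy.

For constant $\tan\beta$ the independence of the profile does not rely on
constant widths. Replace $-i\gamma$ by any flavour-diagonal thermal self-energy
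$\Sigma(p)$ that is translation and rotation invariant, commutes with $Q$, and
makes the propagators decay exponentially in space. Eq.~(\ref{split}) still
holds, with $\Gamma=i(\Sigma-\Sigma^\dagger)$. The collision term differs from
$\Gamma\delta\rho$ by $i[\Sigma^\dagger,\rho]+i[\Gamma,Gf]$. Traced with $Q$,
this is a total divergence, whose integral involves only the two homogeneous
phases. For $\cM=\cM_0+u\cM_1$, the term of order $v_wu^2$ in
$\int dz\tr Q\Gamma\delta\rho$ has the form
$\int dx\,dy\,K(x-y)u(x)u'(y)$. A rotation by $\pi$ about an axis in the wall
shows that $K$ is even, and the argument of (\ref{even}) applies again.

The other combination behaves differently. The same integration gives
\begin{equation}
 \int dz\,S_{H_1-H_2}=-8Jv_w\int\frac{d\omega\,d^2p_\perp}{(2\pi)^3}f'
   \int dx\,dy\;(\Im g_h\Im g_w)(x-y)\,\partial_yU_- .
\end{equation}
This is the overlap of two spectral functions familiar from the insertion
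approximation \cite{VIA,K21}, and it does depend on the profile. Now shrink the
wall to zero thickness at fixed shape. The $g_a$ are continuous, so the $y$
integral in $T_-$ reduces to
$\int dy\,\partial_yU_-=u_{1b}u_2(x)-u_{2b}u_1(x)$, which vanishes for $x$ on
either side of the wall. Hence $T_-\to0$. The bound
$|T_-|=O(p_\perp^{-4})$ allows the limit to be taken inside the momentum
integral. Thus $S_{H_1-H_2}\to0$ while (\ref{sum}) stays fixed. At this order
this proves the suggestion of ref.~\cite{K} that $H_1+H_2$ dominates for thin
walls.

The baryon number is proportional to $\int dz\,S(z){\cal G}(z)$, where $\cal G$ is
a Green function of (\ref{diff}) \cite{K}. Whenever $\cal G$ varies little over
the wall and over a free path, the contribution of $H_1+H_2$ is ${\cal G}(0)$
times (\ref{sum}). The CFM term in (\ref{two}) has vanishing zeroth and first
moments, and is smaller by a factor of order $\ell^2{\cal G}''/{\cal G}$.

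\subsection{Strong mixing}

Finally I keep all orders in $u_i$, and take a common width and a slow wall that
is much thicker than $1/\gamma$. To first order in gradients the propagators in
(\ref{drho}) are those of the local mass matrix, $G=R\,(\omega+i\gamma+H)$. Here
$R=(X-\cM^2)^{-1}$ and $X=(\omega+i\gamma)^2-\mathbf p^2$. The spin trace of the
$RR$ block of $G\cM'G^\dagger$ is
\begin{equation}
 2\,(X-Y)^{-1}(\omega Y'+i\gamma Z)(X^*-Y)^{-1}.
\end{equation}
The higgsino row of $(X-Y)^{-1}$ is $(Y_{21},\,X-Y_{11})/\cD$, with
$\cD=(X-m_+^2)(X-m_-^2)$. Terms odd in $\omega$ integrate to zero, and
(\ref{inv}) gives
\begin{equation}
 S_R=-8\gamma^2Jv_w\int\frac{d^4p}{(2\pi)^4}\frac{f'}{|\cD|^2}
   \big[2\omega^2w_--(\Re X-Y_{11})w_+\big].
\end{equation}
$S_L$ follows from $M\to M^\dagger$, that is, from $J\to-J$ and
$u_1\leftrightarrow u_2$. Therefore
\begin{align}
 S_{H_1+H_2}&=-8\gamma^2Jv_w\int\frac{d^4p}{(2\pi)^4}\frac{f'}{|\cD|^2}\,
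   \big(2\Re X-2|m_2|^2-u_1^2-u_2^2\big)w_+ ,\label{strongp}\\
 S_{H_1-H_2}&=-8\gamma^2Jv_w\int\frac{d^4p}{(2\pi)^4}\frac{f'}{|\cD|^2}\,
   \big[4\omega^2w_-+(u_2^2-u_1^2)w_+\big].\label{strongm}
\end{align}
At small $u_i$ these agree with the local limit of (\ref{pos}), and
(\ref{strongp}) integrates to (\ref{sum}). The same three structures appeared in
the first order chargino currents of ref.~\cite{KPSS}; see also
ref.~\cite{Carena}. Here they come from the same solution as the classical force.
Because $f'/|\cD|^2$ has a fixed sign, the coefficient of the last term in
(\ref{strongm}) cannot vanish. So the zero in (\ref{old}) is lifted at fourth
order in the Higgs fields for any constant $\tan\beta\neq1$.

\section{Conclusions}

I have shown that, for fermions with a constant flavour-blind width and a slow
wall, the classical force equation is exact. It holds for any mass matrix and any
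profile, provided the group velocity is taken from the Riccati equation
(\ref{ricc}). The classical force, flavour oscillations, quantum reflection and
the spontaneous source then follow from two ordinary differential equations, with
no freedom in their relative normalisation.

For charginos I obtained both higgsino sources at arbitrary wall thickness and
velocity, to second order in the Higgs fields. For slow walls the integrated
source for $H_1+H_2$ is fixed by the broken phase values of the fields. The CFM
source does not contribute to this integral, and is a correction when transport
is of long range. At the same order $H_1-H_2$ is not sourced by a thin wall or at
constant $\tan\beta$.

The coefficients found here belong to the constant width model, and I have not
evaluated the baryon asymmetry numerically. At constant $\tan\beta$ the
independence of the profile holds for general isotropic self-energies. A
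quantitative prediction will need these self-energies and, near degeneracy, a
solution of (\ref{ricc}) and (\ref{BE}) at the physical mixing.

\end{document}
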